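\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.35cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Ker}{\mathcal N}
\newcommand{\cc}{\mathcal K}
\newcommand{\qn}{\mathcal H_0}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1.} #2\par\smallskip}

\title{A short proof of the Aznay--Chabbabi criterion\\ for pseudo-Fredholm operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
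Aznay and Chabbabi \cite{AC} proved that a bounded operator $T$ on a Banach space is pseudo-Fredholm provided that $\cc(T)$ and $\cc(T)+\qn(T)$ are closed and that $\Ker(T)\cap\cc(T)$ and $\Ran(T)+\qn(T)$ are complemented. We give an elementary proof under the same hypotheses. The generalized Kato decomposition is obtained from two series, which depend on arbitrary choices but have well-defined sums by telescoping. The only tools are the open mapping theorem and the uniform boundedness principle. No complement of $\cc(T)$ or of $\cc(T)+\qn(T)$ is used, and an example shows that such complements need not exist. We also shorten the proof of their theorem on a unilateral weighted shift which disproves Mbekhta's conjecture.
\end{abstract}

\section{Introduction and preliminaries}

Throughout, $X$ is a complex Banach space. We write $\B(X,Y)$ for the bounded linear operators from $X$ into a Banach space $Y$, and $\B(X)=\B(X,X)$. The symbols $\Ker(T)$ and $\Ran(T)$ stand for the kernel and the range of $T$. By a complemented subspace we mean a closed subspace which has a closed complement.

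An operator $S\in\B(X)$ is \emph{semi-regular} when its range is closed and $\Ker(S)\subseteq\Ran(S^n)$ for all $n\ge1$. An operator $Q$ is \emph{quasinilpotent} when $\|Q^n\|^{1/n}\to0$. A \emph{generalized Kato decomposition} of $T\in\B(X)$ is a splitting $X=M\oplus N$ into closed $T$-invariant subspaces, possibly zero, with $T|_M$ semi-regular and $T|_N$ quasinilpotent. Following Mbekhta \cite{Mbekhta}, we call $T$ \emph{pseudo-Fredholm} if it has such a decomposition.

Two linear subspaces are attached to $T$, its quasinilpotent part and its analytic core:
\begin{align*}
\qn(T)&=\{x\in X:\|T^nx\|^{1/n}\to0\},\\
\cc(T)&=\{x_0:(x_n)_{n\ge0}\subset X,\ Tx_{n+1}=x_n,\ \|x_n\|=O(c^n)\text{ for some }c>0\}.
\end{align*}
The customary bound $\|x_n\|\le c^n\|x_0\|$ defines the same core: enlarge $c$ if $x_0\ne0$, and use the zero sequence otherwise. A shift of the index gives
\begin{equation}\label{eq:basic}
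T\cc(T)=\cc(T),\qquad T^{-1}(\qn(T))=\qn(T).
\end{equation}
We also need the following standard fact. If $Q$ acts on a Banach space $Z$ and $\qn(Q)=Z$, then $Q$ is quasinilpotent, or equivalently
\begin{equation}\label{eq:qn}
\sum_{n\ge0}r^n\|Q^n\|<\infty\qquad\text{for every }r>0.
\end{equation}
Indeed, the operators $(2r)^nQ^n$ are pointwise bounded, and hence uniformly bounded.

Labrousse \cite[Theorem~3.2.1]{Labrousse} showed that a quasi-Fredholm operator on a Hilbert space splits into a semi-regular and a nilpotent part. M\"uller \cite[Theorem~5]{Muller} extended this to Banach spaces, assuming that two subspaces are complemented. For the quasinilpotent analogue, Mbekhta \cite[p.~261]{Mbekhta} conjectured that on a Hilbert space it suffices for $\Ran(T)+\qn(T)$ and $\cc(T)\cap\Ker(T)$ to be closed. Aznay and Chabbabi \cite{AC} disproved the conjecture and found a correct sufficient condition, valid on every Banach space \cite[Theorem~3.1]{AC}. It is restated below as Theorem~\ref{th:main}. Their proof has eight steps. It describes the kernel and range of $T-\lambda I$ as holomorphic families of graphs, builds a generalized resolvent on a punctured disc, and identifies its contour integral with a Riesz projection of an auxiliary operator. We know of no other proof on Banach spaces.

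The work closest to ours is that of Aznay, Chabbabi and Zariouh \cite[Lemma~2.1 and Proposition~2.2]{ACZ}, who gave a second proof on Hilbert spaces. They write $T$ as a triangular $3\times3$ matrix along $\cc(T)\subseteq\cc(T)+\qn(T)$ and remove two entries by solving Sylvester equations with the classical power series (see \cite{BR}). This requires complements of both subspaces, which the Banach-space hypotheses do not provide.

We show that these complements are unnecessary. In place of the linear maps they would supply, we make arbitrary choices of controlled norm, using the open mapping theorem. The difference of two choices gives a telescoping series with sum zero, so the resulting maps are linear after all. On a Hilbert space our two series specialize to those of \cite{ACZ}. The idea of starting from one complement on the kernel side and one on the range side goes back to \cite{Labrousse,Muller}. The theorems below are due to Aznay and Chabbabi, and our contribution lies in the proofs.

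Section~\ref{sec:criterion} contains the proof of the Banach-space theorem, its Hilbert-space corollary, and an example in which $\cc(T)$ is not complemented. Section~\ref{sec:shift} treats the other long argument of \cite{AC}, which concerns a unilateral weighted shift. No result of \cite{AC} or \cite{ACZ} is assumed.

\section{The criterion on Banach spaces and its Hilbert-space form}\label{sec:criterion}

The plan is to realize the quotient $(\cc(T)+\qn(T))/\cc(T)$ as an invariant direct summand of $X$. We construct one intertwining map from this quotient into $X$ and another in the opposite direction.

\begin{theorem}[{\cite[Theorem~3.1]{AC}}]\label{th:main}
An operator $T\in\B(X)$ is pseudo-Fredholm whenever it has the following four properties:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3.5em,itemsep=.1em]
\item $\cc(T)$ is closed;
\item $\cc(T)+\qn(T)$ is closed;
\item $\Ker(T)\cap\cc(T)$ is complemented in $X$;
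\item $\Ran(T)+\qn(T)$ is complemented in $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{1}{We fix the notation and make the same initial observations as in \cite{AC}.}
Write $K=\cc(T)$ and $L=K+\qn(T)$. By (C1) and (C2), $Z=L/K$ is a Banach space. Let $q:L\to Z$ be the quotient map and $Q\in\B(Z)$ the operator induced by $T$. Every element of $Z$ is $qh$ for some $h\in\qn(T)$, and $\|Q^nqh\|\le\|T^nh\|$. Thus $Q$ is quasinilpotent and satisfies \eqref{eq:qn}.

Since $K=TK$, we have $\Ran(T)+L=\Ran(T)+\qn(T)$. Moreover,
\begin{equation}\label{eq:pre}
Tx\in L\quad\Longrightarrow\quad x\in L,
\end{equation}
because $Tx=Tk+h$ with $k\in K$ and $h\in\qn(T)$ gives $x-k\in\qn(T)$ by \eqref{eq:basic}. By (C3) and (C4) there are closed subspaces $E$ and $F$ with
\[
L=(\Ker(T)\cap K)\oplus E,\qquad X=(\Ran(T)+L)\oplus F.
\]
Here $E$ is the intersection of $L$ with a complement given by (C3).

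\step{2}{We construct $J\in\B(Z,L)$ with $qJ=I_Z$ and $TJ=JQ$.}
We have $K=(\Ker(T)\cap K)\oplus(E\cap K)$, so $T$ maps $E\cap K$ bijectively onto $TK=K$. Let $V:K\to E\cap K$ be the bounded inverse of this map.

Call a sequence $(y_n)_{n\ge0}$ in $E$ a \emph{lifted orbit} of $z\in Z$ if $qy_n=Q^nz$ for all $n$ and $\|y_n\|^{1/n}\to0$. Since $q(E)=Z$, the open mapping theorem gives a constant $a$ such that every $z$ has a lifted orbit with $\|y_n\|\le a\|Q^nz\|$. For any lifted orbit of $z$ we have $y_{n+1}-Ty_n\in K$, and we set
\begin{equation}\label{eq:J}
Jz=y_0+\sum_{n\ge0}V^{n+1}(y_{n+1}-Ty_n).
\end{equation}
The series converges absolutely by the root test.

If $z=0$, then $y_n\in E\cap K$, so $VTy_n=y_n$. The general term is then $V^{n+1}y_{n+1}-V^ny_n$, and the right side of \eqref{eq:J} equals $\lim_nV^ny_n=0$. Lifted orbits can be added and multiplied by scalars, so it follows that $Jz$ is independent of the lifted orbit and linear in $z$. The choice with $\|y_n\|\le a\|Q^nz\|$ gives
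\[
\|J\|\le a+a(\|Q\|+\|T\|)\sum_{n\ge0}\|V\|^{n+1}\|Q^n\|<\infty.
\]
The series in \eqref{eq:J} lies in $K$, so $qJz=qy_0=z$. Finally, $TV=I_K$ and $(y_{n+1})_{n\ge0}$ is a lifted orbit of $Qz$, whence
\[
TJz=y_1+\sum_{n\ge1}V^n(y_{n+1}-Ty_n)=JQz.
\]

\step{3}{We construct $W\in\B(X,Z)$ with $W|_L=q$ and $WT=QW$.}
Call a sequence $(x_n,u_n,f_n)_{n\ge0}$ in $X\times L\times F$ an \emph{expansion} of $x\in X$ if
\[
x_0=x,\qquad x_n=Tx_{n+1}+u_n+f_n,\qquad \|x_n\|+\|u_n\|=O(r^n)\text{ for some }r>0.
\]
The bounded map $(v,u,f)\mapsto Tv+u+f$ takes $X\times L\times F$ onto $X$. By the open mapping theorem there is $b>0$ such that every $x$ equals $Tv+u+f$ with $\|v\|,\|u\|\le b\|x\|$. Iterating, we see that every $x$ has an expansion with $\|x_n\|\le b^n\|x\|$ and $\|u_n\|\le b^{n+1}\|x\|$. For any expansion of $x$ we set
\begin{equation}\label{eq:W}
Wx=\sum_{n\ge0}Q^nqu_n.
\end{equation}
The series converges absolutely by \eqref{eq:qn}.

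If $x_n\in L$, then $f_n\in F\cap(\Ran(T)+L)=\{0\}$, and $x_{n+1}\in L$ by \eqref{eq:pre}. So for $x\in L$, all the $x_n$ lie in $L$ and all the $f_n$ vanish. The general term is then $Q^nqx_n-Q^{n+1}qx_{n+1}$, and the series equals $qx-\lim_nQ^nqx_n=qx$. In particular, every expansion of $0$ gives the sum $0$. As in Step~2, it follows that $W$ is well defined and linear. We also obtain $W|_L=q$ and $\|W\|\le\sum_{n\ge0}b^{n+1}\|Q^n\|<\infty$. Placing the triple $(Tx,0,0)$ in front of an expansion of $x$ produces an expansion of $Tx$, so $WTx=QWx$.

\step{4}{We read off the decomposition.}
Since $WJ=qJ=I_Z$, the operator $P=JW$ is a bounded projection, and $TP=JQW=PT$. Put $N=\Ran(P)\subseteq L$ and $M=\Ker(P)=\Ker(W)$. The identity $T^nP=JQ^nW$ shows that $T|_N$ is quasinilpotent.

From $W|_L=q$ we get $M\cap L=K$. As $\Ker(T)\subseteq L$,
\[
\Ker(T|_M)\subseteq K=T^nK\subseteq T^nM\qquad(n\ge1).
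\]
The projection $I-P$ maps $\Ran(T)$ into $TM$, and it maps $L$ into $M\cap L=K\subseteq TM$. Hence
\[
TM=M\cap(\Ran(T)+L),
\]
which is closed by (C4). Thus $T|_M$ is semi-regular, and $X=M\oplus N$ is a generalized Kato decomposition of $T$.
\end{proof}

The characterization on Hilbert spaces is deduced as in \cite{AC}.

\begin{corollary}[{\cite[Corollary~3.2]{AC}}]\label{cor:hilbert}
A bounded operator $T$ on a complex Hilbert space is pseudo-Fredholm precisely when the three subspaces $\cc(T)$, $\cc(T)+\qn(T)$ and $\Ran(T)+\qn(T)$ are closed.
\end{corollary}

\begin{proof}
If they are closed, orthogonal complements give (C3) and (C4), and Theorem~\ref{th:main} applies. For the converse, take a generalized Kato decomposition $M\oplus N$ and put $S=T|_M$. The analytic core of a semi-regular operator is closed and contains its quasinilpotent part \cite[Proposition~1.4]{Mbekhta}. Also $\cc(T|_N)=\{0\}$ and $\qn(T|_N)=N$. The three subspaces are therefore $\cc(S)$, $\cc(S)\oplus N$ and $\Ran(S)\oplus N$, all of which are closed.
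\end{proof}

\begin{remark}
\begin{enumerate}[leftmargin=2em,itemsep=.3em]
\item The proof of Theorem~\ref{th:main} works unchanged over the real field. It uses (C3) only to obtain a complement of $\Ker(T)\cap K$ in $L$.
\item On a Hilbert space one may identify $Z$ with $L\ominus K$, take $E=L\ominus(\Ker(T)\cap K)$ and choose $y_n=Q^nz$. Then \eqref{eq:J} reads $Jz=z-\sum_{n\ge0}V^{n+1}CQ^nz$, where $C:Z\to K$ is the off-diagonal entry of $T|_L$. This is the first series in the proof of \cite[Lemma~2.1]{ACZ}. A linear choice of expansions turns \eqref{eq:W} into the second one, up to sign.
\end{enumerate}
\end{remark}

The next example, which plays no part in the proof, explains why the matrix argument of \cite{ACZ} is not available under (C1)--(C4). Its last paragraph is a classical argument about spaces of functions with jumps; compare \cite{CCKY}.

\begin{example}
Fix an irrational $\theta$ and put $t_n=n\theta\in\mathbb R/\mathbb Z$ for $n\ge0$. Let $X$ consist of the right-continuous functions on $\mathbb R/\mathbb Z$ which have left limits and are continuous off $\{t_n:n\ge0\}$, with the supremum norm. The formula $(Tf)(t)=f(t-\theta)$ defines an isometry of $X$, and $\Ran(T^n)$ is the set of $f\in X$ continuous at $t_0,\dots,t_{n-1}$. So $\Ran(T)$ is a closed hyperplane, $\Ker(T)=\qn(T)=\{0\}$, and $\cc(T)=C(\mathbb R/\mathbb Z)$. Conditions (C1)--(C4) hold, but we claim that $\cc(T)$ is not complemented.

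Suppose that $U$ is a bounded projection with kernel $\cc(T)$. Then $Ug$ has the same jumps as $g$ and depends only on them. Let $f_n\in\Ran(U)$ be the function whose only jump is at $t_n$ and equals $1$. For unimodular scalars $\varepsilon_0,\dots,\varepsilon_m$, a sum of disjointly supported spikes gives $g$ with $\|g\|=1$ and $Ug=\sum_{n\le m}\varepsilon_nf_n$. Hence $\sum_n|f_n(t)|\le\|U\|$ for all $t$. On the other hand, every open arc containing $t_n$ has an open subarc on which $|f_n|>1/3$, and every open arc contains infinitely many of the $t_n$. Passing to subarcs $k$ times, with distinct indices, we find $t$ with $\sum_n|f_n(t)|>k/3$. This is impossible for large $k$.
\end{example}

\section{On Mbekhta's conjecture and the second closedness condition}\label{sec:shift}

We turn to the operator used in \cite[Section~6]{AC} to show that (C2) cannot be dropped. Let $H=\ell^2(\mathbb N_0)$ with its standard basis $(e_j)$, and let $Te_j=w_je_{j+1}$. The weights are listed in consecutive stages $n=1,2,\dots$, where stage $n$ consists of $n$ copies of $2^{-n}$, then $n$ copies of $2^{-(n-1)}$, and so on, ending with $n$ copies of $1$. The proof below replaces the level-by-level decomposition of \cite{AC} by one threshold. It rests on the classical fact that a convergent positive series is always negligible, term by term, against some other convergent one.

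\begin{theorem}[{\cite[Theorem~6.1]{AC}}]\label{th:shift}
This shift satisfies $\cc(T)=\{0\}$ and $\Ran(T)+\qn(T)=H$, while $\qn(T)$ is a dense proper subspace. It is an injective contraction with non-closed range, its powers have norm $1$ and tend strongly to $0$, and it is not pseudo-Fredholm.
\end{theorem}

\begin{proof}
\step{1}{We show that a small weight forces fast decay from then on.}
Suppose that $w_{j-1}=2^{-m}$ with $m\ge1$, and that this weight lies in stage $n$, so $n\ge m$. Cut $w_j,w_{j+1},\dots$ into pieces at the ends of the stages. The first piece consists of some copies of $2^{-m}$, followed by $n$ copies of each of $2^{-(m-1)},\dots,1$. Its geometric mean is at most $2^{-(m-1)/2}$. The same bound holds for each later stage $\nu$, whose geometric mean is $2^{-\nu/2}$. The pieces are nondecreasing, so the bound also holds for their initial segments. Therefore
\[
\|T^re_j\|=w_j\cdots w_{j+r-1}\le(2w_{j-1})^{r/2}\qquad(r\ge1).
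\]
For $0<\delta<1$ put $S_\delta=\{j\ge1:w_{j-1}\le\delta\}$. By orthogonality,
\begin{equation}\label{eq:decay}
\|T^rx\|\le(2\delta)^{r/2}\|x\|\qquad\text{whenever $x$ is supported in }S_\delta.
\end{equation}
Each $S_\delta$ is infinite, so the orbit of any $e_i$ reaches a vector supported in $S_\delta$. Letting $\delta\to0$, we see that $\qn(T)$ contains every finitely supported vector.

\step{2}{We show that $\Ran(T)+\qn(T)=H$.}
Given $y\in H$, put $\rho_j=2^{-j}+\sum_{i\ge j}|y_i|^2$ and $t_j=(\sqrt{\rho_j}-\sqrt{\rho_{j+1}})^{1/2}>0$. Then $(t_j)\in\ell^2$, and $y_j/t_j\to0$ because $|y_j|^2\le\rho_j-\rho_{j+1}\le2\sqrt{\rho_j}\,t_j^2$. Define
\[
\Lambda=\{j\ge1:|y_j|\le t_jw_{j-1}\},\qquad
x=\sum_{j\in\Lambda}\frac{y_j}{w_{j-1}}e_{j-1}\in H,\qquad
h=y-Tx=\sum_{j\notin\Lambda}y_je_j.
\]
For $j\ge1$ outside $\Lambda$ we have $w_{j-1}<|y_j|/t_j$. So for each $\delta$, the vector $h$ is the sum of a finitely supported vector and a vector supported in $S_\delta$. By Step~1, $\limsup_r\|T^rh\|^{1/r}\le\sqrt{2\delta}$. Hence $h\in\qn(T)$.

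\step{3}{We check the remaining assertions.}
The weights lie in $(0,1]$ and have infimum $0$, so $T$ is an injective contraction whose range is not closed. Also $\cc(T)\subseteq\bigcap_r\Ran(T^r)=\{0\}$. The arbitrarily long runs of ones give $\|T^r\|=1$ for all $r$, so $\qn(T)\ne H$ by \eqref{eq:qn}. Since $\qn(T)$ is dense and $T$ is a contraction, $T^r\to0$ strongly. Finally, $\cc(T)+\qn(T)=\qn(T)$ is not closed, so $T$ is not pseudo-Fredholm by Corollary~\ref{cor:hilbert}.
\end{proof}

For this operator $\Ran(T)+\qn(T)=H$ and $\cc(T)\cap\Ker(T)=\{0\}$, so Theorem~\ref{th:shift} also recovers the negative answer to Mbekhta's conjecture given in \cite{AC}.

\end{document}
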